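\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\recsum}{\mathbin{\boxplus\!\boxplus}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sq}{\mathbb{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\widetilde{\mathcal{S}}}
\DeclareMathOperator{\maxroot}{maxroot}

\begin{document}

\title{Root bounds for finite free convolutions\\ from Abel's expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the three transform inequalities of Marcus, Spielman, and Srivastava for finite free convolutions, including their cases of equality. The proofs rest on one observation: to the right of its roots, a real rooted polynomial has an Abel expansion with nonnegative coefficients. For the symmetric additive and multiplicative convolutions, this turns each inequality into an explicit sum of nonnegative terms. For the asymmetric additive convolution, it reduces the inequality to the sum of a geometric series. No pinching of roots, compactness argument, or comparison of zeros of orthogonal polynomials is needed.
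\end{abstract}

\tableofcontents

\section{Introduction}

Marcus, Spielman, and Srivastava \cite{MSS} showed that three convolutions of polynomials obey, as inequalities, the identities that the $R$- and $S$-transforms obey in free probability. These inequalities are the main analytic result of their paper, and our purpose is to prove them more simply. We first recall the convolutions, then discuss the earlier proofs, and then state the bounds.

\subsection{The Three Convolutions}

Let $D$ denote differentiation in $x$. In the definitions below,
\[
p(x)=\sum_{i=0}^d(-1)^ia_ix^{d-i}
\qquad\text{and}\qquad
q(x)=\sum_{i=0}^d(-1)^ib_ix^{d-i}
\]
have degree at most $d$. All three operations are symmetric and bilinear.

\subsubsection*{Symmetric Additive Convolution}
\begin{definition}
$\displaystyle p\boxplus_d q=\sum_{i+j\le d}\frac{(d-i)!\,(d-j)!}{d!\,(d-i-j)!}\,(-1)^{i+j}a_ib_j\,x^{d-i-j}.$
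\end{definition}
Checking on monomials gives the equivalent form
\begin{equation}\label{eq:add}
p\boxplus_d q=\frac1{d!}\sum_{i=0}^d(D^ip)(0)\,D^{d-i}q .
\end{equation}
Walsh \cite{Walsh} proved that this operation preserves real rootedness.

\subsubsection*{Symmetric Multiplicative Convolution}
\begin{definition}\label{def:mult}
$\displaystyle p\boxtimes_d q=\sum_{i=0}^d(-1)^i\,\frac{a_ib_i}{\binom di}\,x^{d-i}.$
\end{definition}
Szeg\H{o} \cite{Szego} proved that this operation preserves the property of having only nonnegative roots.

\subsubsection*{Asymmetric Additive Convolution}
\begin{definition}\label{def:rec}
$\displaystyle p\recsum_d q=\sum_{i+j\le d}\left(\frac{(d-i)!\,(d-j)!}{d!\,(d-i-j)!}\right)^2(-1)^{i+j}a_ib_j\,x^{d-i-j}.$
\end{definition}
The operator $L=DxD$ sends $x^j$ to $j^2x^{j-1}$, so
\begin{equation}\label{eq:rec}
p\recsum_d q=\frac1{(d!)^2}\sum_{i=0}^d(L^ip)(0)\,L^{d-i}q .
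\end{equation}
This operation was introduced in \cite{MSS}, and it too preserves nonnegativity of the roots (Remark~\ref{rem:rr} gives a proof).

These three facts about roots only ensure that the transforms below are defined. Our estimates do not use them.

\subsection{Motivation and Related Results}

\subsubsection*{Random Matrices and Graphs}
Each convolution is the expected characteristic polynomial of a random matrix built from unitarily invariant sums or products \cite{MSS}. We neither use nor reprove those identities. Together with the root bounds, they are the basis of the proof that bipartite Ramanujan multigraphs of all sizes exist \cite{IF4}; see the survey \cite{Sri}.

\subsubsection*{Pinching}
The proofs in \cite{MSS} induct on the degree. At each step they choose a worst counterexample by compactness, and contradict its extremality by pinching two of its roots together. The asymmetric bound also needs the analysis of a family of quartics, and Stieltjes' comparison between the zeros of Chebyshev and Legendre polynomials. Leake and Ryder \cite{LR} simplified the pinching argument for $\boxplus_d$ and strengthened the bound to a submodularity inequality. Gribinski and Marcus \cite{GM} used pinching to extend the asymmetric bound to rectangular matrices. We do not treat these two generalizations.

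A pinch splits a polynomial into two summands that have the same Cauchy transform at a chosen point, up to normalization by the degree. Our Lemma~\ref{lem:abel} can be viewed as a closed formula for the end result of all such splittings. The formula is a classical one of Abel \cite{Abel}. What we add is the nonnegativity of its coefficients and its use for convolutions, which we have not found in the literature.

\subsubsection*{The Barrier Method}
The coefficients are nonnegative because of an estimate for a single derivative, Lemma~\ref{lem:deriv}, of the kind used in the barrier method of Batson, Spielman, and Srivastava \cite{BSS}. This estimate is known: it is in \cite{MSS}, and see also Ravichandran \cite[Section 3]{Rav}. We prove it by computing a variance. The statement of Lemma~\ref{lem:laguerre}, the degree reduction \eqref{eq:reduce}, the generating function \eqref{eq:gf}, and the idea of reversing a polynomial in the multiplicative case also come from \cite{MSS}. Everything we need is proved here.

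\subsection{Transforms and Root Bounds}

For a real rooted polynomial $p$ of degree $d\ge1$ and for $w>0$, put
\[
\cG_p(x)=\frac{p'(x)}{d\,p(x)},\qquad
\cK_p(w)=\max\{x:\cG_p(x)=w\},\qquad
\cR_p(w)=\cK_p(w)-\frac1w .
\]
The three theorems of this section are due to \cite{MSS}.

\begin{theorem}\label{thm:add}
If $p$ and $q$ are real rooted of degree $d$ and $w>0$, then
\[
\cR_{p\boxplus_dq}(w)\le\cR_p(w)+\cR_q(w).
\]
Equality holds exactly when $p$ or $q$ has only one distinct root.
\end{theorem}

When the roots of $p$ are nonnegative, put
\[
\cS_p(w)=\frac{w}{w+1}\,\max\{z: z\,\cG_p(z)-1=w\},
\]
with the convention that $\cS_p(w)=0$ if all the roots are zero.

\begin{theorem}\label{thm:mult}
If $p$ and $q$ have degree $d$ and only nonnegative roots, and $w>0$, then
\[
\cS_{p\boxtimes_dq}(w)\le\cS_p(w)\,\cS_q(w).
\]
Equality holds exactly when $p$ or $q$ has only one distinct root.
\end{theorem}

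Finally, write $\Sq p(x)=p(x^2)$.

\begin{theorem}\label{thm:rec}
If $p$ and $q$ have degree $d$ and only nonnegative roots, and $w>0$, then
\[
\cR_{\Sq(p\recsum_dq)}(w)\le\cR_{\Sq p}(w)+\cR_{\Sq q}(w).
\]
Equality holds exactly when $p$ or $q$ is a multiple of $x^d$.
\end{theorem}

\subsection{Notation and Organization}

The transforms do not change when a polynomial is multiplied by a constant, so we work in the set $\PP(n)$ of real rooted polynomials of degree $n$ with positive leading coefficient. Its members with no negative roots form $\PP^+(n)$. For $\alpha>0$, let
\[
U_\alpha=1-\alpha D\qquad\text{and}\qquad m_\alpha(f)=\maxroot(U_\alpha f),
\]
where $\maxroot$ is the largest real root, and is $-\infty$ for a positive constant.

If $f\in\PP(n)$ has roots $\lambda_1,\dots,\lambda_n$ with $n\ge1$, then $f'/f=\sum_i1/(x-\lambda_i)$ decreases strictly from $\infty$ to $0$ to the right of the roots. It passes through $1/\alpha$ at $m_\alpha(f)$. Hence
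\begin{equation}\label{eq:barrier}
x\ge m_\alpha(f)\quad\iff\quad x>\maxroot(f)\ \text{ and }\ U_\alpha f(x)\ge0,
\end{equation}
and $U_\alpha f(x)>0$ for $x>m_\alpha(f)$. Both statements also hold for $n=0$. For $n\ge1$ we have $m_\alpha((x-\lambda)^n)=\lambda+n\alpha$, and $\cR_f(w)=m_\alpha(f)-n\alpha$ when $\alpha=1/(nw)$.

Section~\ref{sec:abel} proves the expansion. Section~\ref{sec:bounds} applies it to each convolution in turn.

\section{A Nonnegative Expansion}\label{sec:abel}

\begin{lemma}[Derivatives]\label{lem:deriv}
For $f\in\PP(n)$, $\alpha>0$ and $1\le k\le n$,
\[
m_\alpha(D^kf)\le m_\alpha(f)-k\alpha .
\]
The inequality is strict if $f$ has at least two distinct roots.
\end{lemma}

\begin{proof}
By Rolle's theorem we may iterate, so it suffices to treat $k=1$. The case $n=1$ is trivial, so let $n\ge2$. Let $\lambda_1,\dots,\lambda_n$ be the roots of $f$, and let $t=m_\alpha(f)$. The numbers $u_i=\alpha/(t-\lambda_i)$ are positive and sum to $1$. Each is therefore less than $1$, so $y=t-\alpha$ exceeds all the roots of $f$, and hence those of $f'$. Put
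\[
v_i=\frac{\alpha}{y-\lambda_i}=\frac{u_i}{1-u_i},\qquad S=\sum_iv_i,\qquad Q=\sum_iv_i^2 .
\]
Then $\alpha f'(y)/f(y)=S$ and $\alpha^2f''(y)/f(y)=S^2-Q$. From $u_iv_i=v_i-u_i$ we get $\sum_i u_iv_i=S-1$ and $\sum_i u_iv_i^2=Q-(S-1)$. Thus
\[
\frac{\alpha\,(U_\alpha f')(y)}{f(y)}=S-S^2+Q=\sum_iu_iv_i^2-\Big(\sum_iu_iv_i\Big)^2 .
\]
This is the variance of the $v_i$ under the probabilities $u_i$. It is nonnegative, and it is positive unless all the $\lambda_i$ coincide. Now apply \eqref{eq:barrier} to $f'$.
\end{proof}

The Taylor coefficients of a real rooted polynomial are nonnegative at any point to the right of its roots. The next lemma is the corresponding statement for $m_\alpha$.

\begin{lemma}[Abel Expansion]\label{lem:abel}
Let $f\in\PP(n)$, $\alpha>0$ and $t\ge m_\alpha(f)$. Then
\[
f(x)=\sum_{k=0}^nc_k\,(x-t+k\alpha)^k,
\qquad\text{where}\qquad
c_k=\frac{(U_\alpha D^kf)(t-k\alpha)}{k!}\ge0 .
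\]
Moreover $c_n>0$, and if $f$ has at least two distinct roots then $c_1,\dots,c_n$ are all positive.
\end{lemma}

\begin{proof}
The polynomials $(x-t+k\alpha)^k$ have degrees $0,\dots,n$, so there is an expansion of this form, and $c_n$ is the leading coefficient of $f$. To find $c_j$, apply $U_\alpha D^j$ and evaluate at $t-j\alpha$. The terms with $k<j$ are killed by $D^j$. The terms with $k>j$ also vanish, because $U_\alpha x^{k-j}$ is zero at $(k-j)\alpha$. What remains is $j!\,c_j$. The signs follow from Lemma~\ref{lem:deriv} and \eqref{eq:barrier}.
\end{proof}

\section{Transform Bounds}\label{sec:bounds}

In each case we expand $p$ by Lemma~\ref{lem:abel} and convolve term by term.

\subsection{Symmetric additive convolution}

Taking $\alpha=1/(dw)$ puts Theorem~\ref{thm:add} in the following form.

\begin{theorem}
For $p,q\in\PP(d)$ and $\alpha>0$,
\[
m_\alpha(p\boxplus_dq)\le m_\alpha(p)+m_\alpha(q)-d\alpha,
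\]
with equality exactly when $p$ or $q$ has only one distinct root.
\end{theorem}

\begin{proof}
By \eqref{eq:add} and Taylor's formula, for $0\le k\le d$,
\begin{equation}\label{eq:addpower}
(x-\lambda)^k\boxplus_dq=\frac{k!}{d!}\,(D^{d-k}q)(x-\lambda).
\end{equation}
Let $t=m_\alpha(p)$ and $s=m_\alpha(q)$. Expand $p$ at $t$ by Lemma~\ref{lem:abel}, use \eqref{eq:addpower} on each term, and apply $U_\alpha$. For every real $y$, this gives
\begin{equation}\label{eq:main}
\big(U_\alpha(p\boxplus_dq)\big)(t+y-d\alpha)
=\frac1{d!}\sum_{k=0}^d(U_\alpha D^kp)(t-k\alpha)\cdot(U_\alpha D^{d-k}q)\big(y-(d-k)\alpha\big).
\end{equation}
When $y\ge s$, every factor on the right is nonnegative by Lemma~\ref{lem:deriv}. When $y>s$, the term $k=d$ is positive. So $U_\alpha(p\boxplus_dq)$ has no root beyond $t+s-d\alpha$, which is the inequality.

If $p$ and $q$ each have at least two distinct roots, then $d\ge2$ and the term $k=1$ is positive even for $y=s$, so the inequality is strict. If instead, say, $p=(x-\lambda)^d$, then $p\boxplus_dq=q(x-\lambda)$ and $t=\lambda+d\alpha$, so equality holds.
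\end{proof}

\subsection{Symmetric multiplicative convolution}

Let $N=d(1+w)$, so that $w/(w+1)=(N-d)/N$, and let $V=N-xD$. Suppose $f\in\PP^+(d)$ has a nonzero root. To the right of the roots, $xf'/f=\sum_ix/(x-\lambda_i)$ decreases strictly from $\infty$ to $d$. Hence $\maxroot(Vf)>\maxroot(f)$, and
\[
\cS_f(w)=\frac{N-d}{N}\,\maxroot(Vf).
\]
This formula also holds for $f=x^d$. So Theorem~\ref{thm:mult} reads as follows.

\begin{theorem}
For $p,q\in\PP^+(d)$ and $N>d$,
\[
\maxroot\big(V(p\boxtimes_dq)\big)\le\frac{N-d}{N}\,\maxroot(Vp)\,\maxroot(Vq),
\]
with equality exactly when $p$ or $q$ has only one distinct root.
\end{theorem}

\begin{proof}
Let $t=\maxroot(Vp)$ and $s=\maxroot(Vq)$. If $p=(x-\lambda)^d$, then $t=N\lambda/(N-d)$ and the roots of $p\boxtimes_dq$ are $\lambda$ times those of $q$, so equality holds. The same goes for $q$. Assume from now on that each of $p$ and $q$ has at least two distinct roots.

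Since $U_{t/N}\,p(t)=Vp(t)/N=0$ and $t>\maxroot(p)$, we have $t=m_{t/N}(p)$. Lemma~\ref{lem:abel} gives
\[
p=\sum_{k=0}^dc_k(x-\lambda_k)^k,\qquad \lambda_k=\frac{(N-k)\,t}{N},\qquad c_0\ge0,\quad c_1,\dots,c_d>0 .
\]
Let $\mu_1\ge\dots\ge\mu_d$ be the roots of $q$, and put $g(x)=\sum_i b_ix^i=b_0\prod_i(1+\mu_ix)$. Then $q(x)=x^dg(-1/x)$ and $g\in\PP(n)$, where $n\ge1$ is the number of nonzero $\mu_i$.

We use two identities. The first replaces \eqref{eq:addpower}:
\begin{equation}\label{eq:multpower}
(x-\lambda)^k\boxtimes_dq=\frac{k!}{d!}\,x^k\,(D^{d-k}g)(-\lambda/x).
\end{equation}
Indeed, both sides equal $\sum_{i\le k}\frac{k!\,(d-i)!}{d!\,(k-i)!}\,b_{d-i}(-\lambda)^{k-i}x^i$. The second is the chain rule: for any polynomial $h$ and any $\lambda,x>0$,
\begin{equation}\label{eq:chain}
V\big[x^kh(-\lambda/x)\big]=(N-k)\,x^k\,(U_\gamma h)(-\lambda/x),
\qquad\text{where }\gamma=\frac{\lambda}{(N-k)\,x}.
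\end{equation}

Fix $y\ge s$, and set $\gamma=1/((N-d)y)$ and $z=(N-d)\,ty/N$. By \eqref{eq:chain} with $k=d$, $\lambda=1$ and $h=g$, the number $(U_\gamma g)(-1/y)$ is a positive multiple of $Vq(y)\ge0$. Also $-1/y>-1/\mu_1=\maxroot(g)$. So \eqref{eq:barrier} gives $-1/y\ge m_\gamma(g)$.

For every $k$ we have $\lambda_k/z=(N-k)\gamma=1/y+(d-k)\gamma$. Therefore \eqref{eq:multpower} and \eqref{eq:chain} yield
\[
\big(V(p\boxtimes_dq)\big)(z)=\sum_{k=0}^d\frac{k!}{d!}\,c_k\,(N-k)\,z^k\,(U_\gamma D^{d-k}g)\Big(-\frac1y-(d-k)\gamma\Big).
\]
The terms with $d-k>n$ are zero, and the others are nonnegative by Lemma~\ref{lem:deriv}. If $n<d$, the term $k=d-n$ is positive, as $D^ng$ is a positive constant. If $n=d$, then $g$ has at least two distinct roots, and the term $k=d-1$ is positive. Thus $V(p\boxtimes_dq)$ is positive at every $z\ge(N-d)\,ts/N$, which is the strict inequality.
\end{proof}

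\subsection{Asymmetric additive convolution}

Fix $\alpha>0$, and write $\beta=2\alpha$ and $T(f)=m_\alpha(\Sq f)$. As $\Sq$ doubles degrees, the choice $\alpha=1/(2dw)$ turns Theorem~\ref{thm:rec} into the following.

\begin{theorem}\label{thm:recT}
For $p,q\in\PP^+(d)$,
\[
T(p\recsum_dq)\le T(p)+T(q)-d\beta,
\]
with equality exactly when $p$ or $q$ is a multiple of $x^d$.
\end{theorem}

Let $f\in\PP^+(n)$ and $t>0$. Since $(U_\alpha\Sq f)(t)=(U_{\beta t}f)(t^2)$, \eqref{eq:barrier} shows that
\begin{equation}\label{eq:T}
t\ge T(f)\quad\iff\quad t^2\ge m_{\beta t}(f).
\end{equation}
If $n\ge1$ and $t=T(f)$, then $1/\beta=\sum_it/(t^2-\lambda_i)\ge n/t$. So $T(f)\ge n\beta$, with equality exactly when $f$ is a multiple of $x^n$.

The operator $L=DxD$ contains two derivatives, and we control it by using Lemma~\ref{lem:deriv} twice.

\begin{lemma}\label{lem:laguerre}
If $f\in\PP^+(n)$ and $n\ge1$, then $Lf\in\PP^+(n-1)$ and $T(Lf)\le T(f)-\beta$.
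\end{lemma}

\begin{proof}
The first claim is Rolle's theorem, and the second is trivial for $n=1$. For $n\ge2$, let $t=T(f)$ and $s=t-\beta>0$. By \eqref{eq:T} and Lemma~\ref{lem:deriv}, $m_{\beta t}(f')\le t^2-\beta t=ts$. So $ts$ exceeds the roots of $g=xf'$, and
\[
\frac{g'(ts)}{g(ts)}=\frac1{ts}+\frac{f''(ts)}{f'(ts)}\le\frac1{ts}+\frac1{\beta t}=\frac1{\beta s}.
\]
This says that $m_{\beta s}(g)\le ts$. By Lemma~\ref{lem:deriv} again, $m_{\beta s}(g')\le ts-\beta s=s^2$. As $g'=Lf$, \eqref{eq:T} gives $T(Lf)\le s$.
\end{proof}

We need one explicit evaluation, which is carried out in Section~\ref{sec:cheb}.

\begin{lemma}\label{lem:cheb}
Let $d\ge1$ and $t,s\ge d\beta$. Put
\[
\lambda=t(t-d\beta),\qquad \mu=s(s-d\beta),\qquad A=ts,\qquad B=(t-d\beta)(s-d\beta),
\]
and let $r=(x-\lambda)^d\recsum_d(x-\mu)^d$. Then
\[
(U_\alpha\Sq r)(t+s-d\beta)=\frac2d\sum_{i=0}^d i\,A^{d-i}B^i .
\]
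In particular this value is nonnegative, and it is positive if $t,s>d\beta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:recT}]
Take any real $t\ge T(p)$ and $s\ge T(q)$, and define the linear functional
\[
\Lambda(f)=(U_\alpha\Sq f)(t+s-d\beta).
\]
We show by induction on $d$ that $\Lambda(p\recsum_dq)\ge0$ for all such $p,q,t,s$. For $d=0$ the convolution is a positive constant.

Let $d\ge1$, so that $t,s\ge d\beta$. By \eqref{eq:T}, we may apply Lemma~\ref{lem:abel} at the point $t^2$ with parameter $\beta t$. It gives
\[
p=\sum_{k=0}^dc_kp_k,\qquad p_k=\big(x-t(t-k\beta)\big)^k\in\PP^+(k),\qquad c_k\ge0,\quad c_d>0 .
\]
Each $p_k$ has $m_{\beta t}(p_k)\le t^2$, and so $T(p_k)\le t$. For $k<d$, formula \eqref{eq:rec} shows that
\begin{equation}\label{eq:reduce}
p_k\recsum_dq=\Big(\frac{k!}{d!}\Big)^2\,p_k\recsum_kL^{d-k}q .
\end{equation}
By Lemma~\ref{lem:laguerre}, $L^{d-k}q\in\PP^+(k)$ and $T(L^{d-k}q)\le s'$, where $s'=s-(d-k)\beta$. Since $t+s'-k\beta=t+s-d\beta$, the inductive hypothesis gives $\Lambda(p_k\recsum_dq)\ge0$. We may therefore drop every term but the last, and obtain $\Lambda(p\recsum_dq)\ge c_d\,\Lambda(p_d\recsum_dq)$.

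Now repeat the argument on the pair $(q,p_d)$, expanding $q$. Its last term is $c_d'q_d$, where $c_d'>0$ and $q_d=(x-s(s-d\beta))^d$. We get
\[
\Lambda(p\recsum_dq)\ge c_d\,c_d'\,\Lambda(p_d\recsum_dq_d).
\]
The right side is nonnegative by Lemma~\ref{lem:cheb}, and the induction is complete.

If neither $p$ nor $q$ is a multiple of $x^d$, then $t,s>d\beta$ and the right side is positive. Letting $t$ and $s$ vary, we see that $U_\alpha\Sq(p\recsum_dq)$ is positive on $[T(p)+T(q)-d\beta,\infty)$, which is the strict inequality. If, say, $q=x^d$, then $p\recsum_dq=p$ and $T(q)=d\beta$, so equality holds.
\end{proof}

\subsection{Chebyshev Polynomials}\label{sec:cheb}

The polynomial $r$ in Lemma~\ref{lem:cheb} is a rescaled Chebyshev polynomial of the second kind. All we need is to write it as a geometric series.

\begin{proof}[Proof of Lemma~\ref{lem:cheb}]
Definition~\ref{def:rec} gives
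\[
r(x)=\sum_{i+j+k=d}\binom{k+i}{i}\binom{k+j}{j}(-\lambda)^i(-\mu)^jx^k .
\]
By the binomial series, this is the coefficient of $u^d$ in
\begin{equation}\label{eq:gf}
\sum_{k\ge0}\frac{(xu)^k}{(1+\lambda u)^{k+1}(1+\mu u)^{k+1}}
=\frac1{(1+\lambda u)(1+\mu u)-xu}
=\frac1{(1-au)(1-bu)},
\end{equation}
where $a=a(x)$ and $b=b(x)$ satisfy $a+b=x-\lambda-\mu$ and $ab=\lambda\mu$. Thus $r=\sum_{i=0}^da^{d-i}b^i$. Near any point where $a\ne b$, differentiating the two relations gives $a'=a/(a-b)$ and $b'=-b/(a-b)$, and so
\[
r'=\frac1{a-b}\sum_{i=0}^d(d-2i)\,a^{d-i}b^i .
\]
Let $z=t+s-d\beta$. Multiplying out, we find
\[
A+B=z^2-\lambda-\mu,\qquad AB=\lambda\mu,\qquad A-B=d\beta z>0 .
\]
So at $x=z^2$ we may take $a=A$ and $b=B$, and
\[
(U_\alpha\Sq r)(z)=r(z^2)-\beta z\,r'(z^2)=\sum_{i=0}^d\Big(1-\frac{d-2i}{d}\Big)A^{d-i}B^i=\frac2d\sum_{i=0}^di\,A^{d-i}B^i .\qedhere
\]
\end{proof}

\begin{remark}
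Theorem~\ref{thm:recT} is also stated in \cite{MSS} for $\alpha=0$, where $T(f)=\maxroot(\Sq f)$. The same induction covers this case. Taylor's formula at $t^2$ replaces Lemma~\ref{lem:abel}, and Rolle's theorem gives Lemma~\ref{lem:laguerre}. In Lemma~\ref{lem:cheb} we have $a=b=ts$ at $x=z^2$, so $r(z^2)=(d+1)(ts)^d$ as required.
\end{remark}

\begin{remark}\label{rem:rr}
For completeness, we show that $p,q\in\PP^+(d)$ implies $p\recsum_dq\in\PP^+(d)$, so that nothing above depends on a theorem of \cite{MSS}. The argument combines the substitution $x\mapsto xy$ from \cite{MSS} with an observation in \cite{LR}.

A polynomial is \emph{stable} if it has no zero with all variables in the open upper half-plane. Products of two points of that half-plane fill out $\mathbb{C}\setminus[0,\infty)$, so $f(xy)$ is stable exactly when $f$ has only nonnegative roots. Let $\Phi$ be a linear operator on the polynomials of degree at most $d$ in each of $x$ and $y$. Borcea and Br\"and\'en \cite[Theorem 1.1]{BB} proved that if $\Phi[(x+u)^d(y+v)^d]$ is stable in $(x,y,u,v)$, then $\Phi$ maps every stable polynomial to a stable polynomial or to zero. Take $G(x,y)=q(xy)$ and
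\[
\Phi F=\frac1{(d!)^2}\sum_{i,j=0}^d\big(\partial_x^i\partial_y^jG\big)(0,0)\;\partial_x^{d-i}\partial_y^{d-j}F .
\]
By Taylor's formula, $\Phi[(x+u)^d(y+v)^d]=G(x+u,y+v)$, which is stable. Only the terms with $i=j$ are nonzero, and $\partial_x\partial_y[f(xy)]=(Lf)(xy)$. So \eqref{eq:rec} gives $\Phi[p(xy)]=(p\recsum_dq)(xy)$. This polynomial is nonzero, and is therefore stable.
\end{remark}

\end{document}
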